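# Sharp bounds and a complete consistency criterion for the sceptical Bayes factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sceptical Bayes factor $\mathrm{BF_S}$ measures how well a replication study confirms an original finding. Pawel and Held proved it information consistent for normal effect estimates and equal sample sizes, provided that the replication retains more than $\sqrt2-1$ of the original effect. We determine its size for all data and all sample sizes. In the normal model, $e^{-\zeta/2}\le \mathrm{BF_S}\le (2+\sqrt2)^{1/2}e^{-\zeta/2}$, where $\zeta$ solves an explicit quadratic equation, and both constants are optimal. Bounds of the same form hold for log-concave likelihoods in any dimension, under a local curvature condition that covers the exact $t$ and binomial models. In these models, $\mathrm{BF_S}\to0$ along an arbitrary sequence of study pairs if and only if $\mathrm{minBF}_o\to0$ and $\mathrm{BF_R}^{1/(1+c)}\to0$. Here $\mathrm{minBF}_o$ is the original minimum Bayes factor, $\mathrm{BF_R}$ the replication Bayes factor and $c$ the relative sample size. Without log-concavity this criterion can fail, but we still identify the exponential rate for proportional sample sizes.

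## 1 Introduction

A measure of replication success should give overwhelming evidence when two large studies find the same effect. For reverse-Bayes measures this is not automatic, because the prior tested in the replication is constructed from the original data. The *sceptical Bayes factor* of Pawel and Held (2022) is such a measure. It combines the construction behind the sceptical $p$-value (Held, 2020) with the advocacy prior of the replication Bayes factor (Verhagen and Wagenmakers, 2014).

Its consistency has been debated. Ly and Wagenmakers (2022) and Consonni and Egidi (2025) showed that the Bayes factor between a fixed sceptical prior and the advocacy prior has a finite, non-zero limit when only the replication grows. Pawel and Held (2022, Section 3.4) let both studies grow. For normal estimates with equal variances they found the leading term of $\log \mathrm{BF_S}$, with a logarithmic error. They deduced consistency when the relative effect exceeds $\sqrt2-1$ or is below $-\sqrt2-1$. Their argument uses a Lambert $W$ formula that requires equal variances. For other fixed variance ratios, their appendix on the shrinkage paradox gives the limit of the smallest positive relative effect that succeeds at a fixed level. These results do not cover sample sizes growing at different rates, effects on the boundary, or the non-normal versions of the method.

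The objective of this paper is to settle these cases through finite-sample inequalities. We determine $\mathrm{BF_S}$ up to a constant factor, uniformly in the data and the two sample sizes. Necessary and sufficient conditions for consistency then follow.

Section 2 gives the bounds in the normal model, and Section 3 derives error rates and the consistency criterion. Section 4 treats non-normal models. Section 5 is a numerical illustration and Section 6 concludes. The longer proofs are in the appendices.

### Notation and assumptions

Until Section 4, the original and replication estimates $\hat\theta_k\sim \mathrm N(\theta_k,\sigma_k^2)$, $k\in\{o,r\}$, are independent with known variances. Write $t_+=\max\{t,0\}$ and

$$z_k=\frac{\hat\theta_k}{\sigma_k},\qquad c=\frac{\sigma_o^2}{\sigma_r^2},\qquad d=\frac{\hat\theta_r}{\hat\theta_o},\qquad Q=\frac{(\hat\theta_o-\hat\theta_r)^2}{\sigma_o^2+\sigma_r^2},\qquad D=z_r^2-Q .$$

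If the variances are inversely proportional to the sample sizes, then $c=n_r/n_o$.

The null hypothesis is $\theta=0$, the sceptical prior is $\mathrm N(0,g\sigma_o^2)$, and the advocacy prior is $\mathrm N(\hat\theta_o,\sigma_o^2)$. The original data compare null and sceptic, and the replication data compare sceptic and advocate:

$$\mathrm{BF}_{0:S}(g)=\sqrt{1+g}\,\exp\Big\{-\frac{z_o^2\,g}{2(1+g)}\Big\},\qquad 
\mathrm{BF}_{S:A}(g)=\sqrt{\frac{1+c}{1+cg}}\,\exp\Big\{\frac Q2-\frac{z_r^2}{2(1+cg)}\Big\}.$$

Put $\mathrm{minBF}_o=\inf_{g\ge0}\mathrm{BF}_{0:S}(g)$ and $\mathrm{BF_R}=\mathrm{BF}_{S:A}(0)$.

For $\gamma\in(0,1)$, let $g_\gamma$ be the smallest solution of $\mathrm{BF}_{0:S}(g)=\gamma$. In the normal model it lies in $(0,z_o^2-1]$ whenever it exists. There is *replication success at level* $\gamma$ if $g_\gamma$ exists and $\mathrm{BF}_{S:A}(g_\gamma)\le\gamma$. The sceptical Bayes factor $\mathrm{BF_S}$ is the infimum of the successful levels. We set $\mathrm{BF_S}=1$ when there is none.

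## 2 Closed-form bounds for the sceptical Bayes factor

If $z_o=0$ or $D\le0$, put $\zeta=0$. Otherwise let $\zeta$ be the unique solution in $(0,\min\{z_o^2,D\})$ of

$$\Big(\frac{z_o^2}{\zeta}-1\Big)\Big(\frac{z_r^2}{\zeta+Q}-1\Big)=c. \tag{1}$$

Explicitly,

$$\zeta=\frac{2z_o^2D}{S+\sqrt{S^2+4(c-1)z_o^2D}},\qquad S=z_o^2+D+cQ .$$

**Theorem 1.** *For all $z_o,z_r\in\mathbb R$ and all $c>0$,*

$$e^{-\zeta/2}\ \le\ \mathrm{BF_S}\ \le\ \sqrt{2+\sqrt2}\;e^{-\zeta/2}. \tag{2}$$

*Neither constant can be improved for any value of $c$.*

The proof is in Appendix A. The two bounds differ by a factor of less than $1.85$. For $c=1$ we have

$$\frac\zeta2=\frac{z_o^2\,(d^2+2d-1)_+}{4(1+d^2)},$$

which is the leading term found by Pawel and Held. Theorem 1 replaces their error $O(\log z_o^2)$ by a number between $0$ and $0.614$, and it holds for every $c$.

## 3 Properties

### 3.1 Comparison with the sceptical p-value

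If $Q$ is deleted from (1), one obtains the equation of Held (2020) for the squared sceptical $z$-value $z_S^2$. Hence $\zeta\le z_S^2$, with equality when the two estimates coincide. Up to the factor in (2), the two reverse-Bayes methods therefore rest on the same equation, except that the sceptical Bayes factor charges the replication for the incompatibility $Q$.

### 3.2 Global type I error rate

The null distribution of $z_S^2$ is known (Micheloud et al., 2023). For $\mathrm{BF_S}$, Pawel and Held computed error rates by numerical integration. Theorem 1 gives an analytic bound.

**Corollary 1.** *If $\theta_o=\theta_r=0$, then $\Pr(\mathrm{BF_S}\le\gamma)\le\gamma^{2+2\sqrt c}$ for all $\gamma\in(0,1)$ and $c>0$.*

*Proof.* On this event $\zeta\ge2\log(1/\gamma)$. Write the two factors in (1) as $1/g$ and $cg$. Then

$$z_o^2+z_r^2=\zeta(1+1/g)+(\zeta+Q)(1+cg)\ge(2+2\sqrt c)\,\zeta .$$

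The claim follows from $\Pr(\chi^2_2\ge t)=e^{-t/2}$. ∎

### 3.3 Information consistency

Since $D=z_o^2\,c\,(cd^2+2d-1)/(1+c)$, the sign of $D$ changes at the relative effects

$$d^{+}=\frac1{\sqrt{1+c}+1},\qquad d^{-}=-\frac1{\sqrt{1+c}-1}.$$

The value $d^+$ is the fixed-level limit computed by Pawel and Held. In parts (a) and (b) below, $c$ may vary freely along the sequence.

**Theorem 2.**

*(a) Along any sequence of triples $(z_o,z_r,c)$, we have $\mathrm{BF_S}\to0$ if and only if $z_o^2\to\infty$ and $D/(1+c)\to\infty$. Equivalently,*

$$\mathrm{BF_S}\to0\quad\Longleftrightarrow\quad \mathrm{minBF}_o\to0\ \text{ and }\ \mathrm{BF_R}^{1/(1+c)}\to0 . \tag{3}$$

*(b) Fix true effects $\theta_o\neq0$ and $\theta_r=\delta\theta_o$. For arbitrary sequences $\sigma_o,\sigma_r$, we have $\mathrm{BF_S}\to0$ in probability if and only if*

$$\sigma_o\to0\qquad\text{and}\qquad \frac{\max\{\delta-d^+,\ d^--\delta\}}{\sigma_r}\to\infty .$$

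*(c) In the setting of (b), let $c$ be fixed and $\sigma_o\to0$. For every $\gamma\in(0,1)$, $\Pr(\mathrm{BF_S}\le\gamma)$ tends to $1$, $1/2$ or $0$ according as $c\delta^2+2\delta-1$ is positive, zero or negative.*

The proof is in Appendix C. When $\sigma_k^2\propto1/n_k$, it has three consequences.

- Consistency holds for every design with $n_o,n_r\to\infty$ if and only if $\delta>1/2$.
- For $\delta=1/2$, it holds if and only if $n_o\to\infty$ and $n_r/n_o^{2/3}\to\infty$, because $1/2-d^+$ is of order $\min\{c,1\}$.
- For $\delta\ne0$, fixed $c$ and $n_o\to\infty$, it holds if and only if $c>(1-2\delta)/\delta^2$.

## 4 Extension to non-normal models

Let $\theta\in\mathbb R^p$, and let $\ell_k(\theta)$ be the log-likelihood of study $k$, normalised so that $\ell_k(0)=0$. Nuisance parameters may have been integrated out. Let $n_o,n_r>0$ measure the study sizes, and put $c=n_r/n_o$.

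The sceptical prior is $\mathrm N(0,gI/n_o)$. The advocacy prior has density proportional to $e^{\ell_o}\omega$, where $\omega\geq0$ is an initial prior, for example $\omega=1$. All Bayes factors are ratios of marginal likelihoods, and $\mathrm{BF_S}$ is defined as before.

Define the penalised maxima

$$A(g)=\max_\theta\Big\{\ell_o(\theta)-\frac{n_o|\theta|^2}{2g}\Big\},\qquad B(g)=\max_\theta\Big\{\ell_r(\theta)-\frac{n_o|\theta|^2}{2g}\Big\},$$

and put

$$R=\max(\ell_o+\ell_r)-\max\ell_o,\qquad \Lambda=\sup_{g>0}\big[\min\{A(g),\,R-B(g)\}\big]_+ . \tag{4}$$

The quantity $R$ is the gain in evidence from adding the replication to the original data. It is the maximum likelihood analogue of the evidence-updating form of $\mathrm{BF_R}$ (Ly et al., 2019). In the normal model, with $n_k=\sigma_k^{-2}$, we have $R=D/2$ and $\Lambda=\zeta/2$.

### 4.1 Log-concave likelihoods

**Condition $(\mathrm C_\kappa)$**, for $\kappa\ge1$. The functions $\ell_o,\ell_r$ are concave and twice continuously differentiable. The functions $\ell_o$, $\ell_r$ and $\ell_o+\ell_r$ have maximisers $\hat\theta_o$, $\hat\theta_r$ and $\hat\theta_{or}$. There is a ball $\mathcal B$ centred at $0$, possibly all of $\mathbb R^p$, such that:

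1. $\mathcal B$ contains all points within distance $\min\{n_o,n_r\}^{-1/2}$ of these three maximisers;
2. on $\mathcal B$, the eigenvalues of $-\nabla^2\ell_k$ lie in $[n_k/\kappa,\ \kappa n_k]$;
3. $\omega\le\kappa$ everywhere, and $\omega\ge1/\kappa$ on $\mathcal B$.

The condition concerns only the observed likelihoods, so the model need not be correctly specified. The normal model satisfies it with $\kappa=1$.

**Theorem 3.** *There is a constant $C$, depending only on $\kappa$ and $p$, such that $(\mathrm C_\kappa)$ implies*

$$C^{-1}e^{-\Lambda}\le \mathrm{BF_S}\le Ce^{-\Lambda} \tag{5}$$

*and*

$$C^{-1}T\le\Lambda\le CT,\qquad\text{where}\quad T=\min\Big\{\max\ell_o,\ \frac{R_+}{1+c}\Big\}. \tag{6}$$

*The equivalence (3) holds along every sequence of study pairs satisfying $(\mathrm C_\kappa)$ with fixed $\kappa$ and $p$.*

The proof is in Appendix B. As a first consequence, note that

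$$R\ge\ell_r(\hat\theta_o)\ge n_r\Big\{\frac{|\hat\theta_r|^2}{2\kappa}-\frac\kappa2|\hat\theta_r-\hat\theta_o|^2\Big\}.$$

If both estimates converge to a common non-zero effect, $\mathrm{BF_S}$ therefore decays exponentially in $\min\{n_o,n_r\}$, whatever the ratio of the sample sizes. The next result allows the two effects to differ.

**Corollary 2.** *Let $n_o,n_r\to\infty$ and $c\to c_0\in[0,\infty]$, and let $(\mathrm C_\kappa)$ hold with probability tending to one. Suppose that $\ell_k/n_k\to\lambda_k$ pointwise in probability, where $\lambda_k$ is finite with a unique maximiser $\theta_k$, and $\theta_o\ne0$. Put*

$$J=\max_\theta\Big\{\lambda_r(\theta)-\frac{\lambda_o(\theta_o)-\lambda_o(\theta)}{c_0}\Big\},$$

*read as $\lambda_r(\theta_o)$ for $c_0=0$ and as $\lambda_r(\theta_r)$ for $c_0=\infty$. Then, with probability tending to one:*

- *if $J>0$, $\log(1/\mathrm{BF_S})$ lies between two fixed positive multiples of $\min\{n_o,n_r\}$;*
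- *if $J<0$, $\mathrm{BF_S}\ge1/C$.*

*Proof.* Pointwise convergence in probability of concave functions is uniform on compact sets (Pollard, 1991). Both limits are concave with a unique maximiser, so they tend to $-\infty$ at infinity. Hence $\hat\theta_k\to\theta_k$, and $\hat\theta_{or}$ is bounded in probability. This gives $R/n_r\to J$ when $c_0>0$. When $c_0=0$, we have $\hat\theta_{or}\to\theta_o$, and the same limit follows from $\ell_r(\hat\theta_o)\le R\le\ell_r(\hat\theta_{or})$. Now apply (5) and (6), using $\lambda_o(\theta_o)>0$ and $n_r/(1+c)=n_on_r/(n_o+n_r)$. ∎

For independent, identically distributed observations from the model, the condition $J>0$ can be written with Kullback–Leibler divergences:

$$\mathrm{KL}(\theta_r\,\|\,0)>\min_\theta\big\{\mathrm{KL}(\theta_r\,\|\,\theta)+\mathrm{KL}(\theta_o\,\|\,\theta)/c_0\big\}.$$

This is the general form of the threshold $\sqrt2-1$.

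We now verify $(\mathrm C_\kappa)$ for the two exact models of Pawel and Held. We use the inequality of Brascamp and Lieb (1976): if $u$ has density $e^{-V}$ on an interval and $V''>0$, then $\operatorname{Var}f(u)\le\mathbb E\{f'(u)^2/V''(u)\}$.

### 4.2 Standardised mean difference

Suppose a study reports a $t$-statistic with $\nu$ degrees of freedom and non-centrality $\theta\sqrt n$, where $n$ is the effective sample size. Then

$$e^{\ell(\theta)}\propto\int_0^\infty u^\nu\exp\{-\nu u^2/2-(tu-\theta\sqrt n)^2/2\}\,du .$$

Let $u$ have density proportional to the integrand. Differentiation gives $-\ell''=n-nt^2\operatorname{Var}u$, and the Brascamp–Lieb inequality gives $\operatorname{Var}u\le1/(\nu+t^2)$. Thus

$$\frac{n\nu}{\nu+t^2}\le-\ell''\le n .$$

So $(\mathrm C_\kappa)$ holds with $\mathcal B=\mathbb R$, $\omega=1$ and $\kappa=1+\max_k t_k^2/\nu_k$.

### 4.3 Log odds ratio

Suppose a study has $x_j$ events among $m_j$ subjects in group $j=1,2$, and let $n=m_1+m_2$. The event probabilities $\pi_1,\pi_2$ have logits $\theta+\eta$ and $\eta$. Integrating out $\pi_2$ under the Jeffreys prior gives $e^{\ell(\theta)}\propto\int e^{h(\theta,\eta)}d\eta$, where

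$$h=x_1(\theta+\eta)-m_1\log(1+e^{\theta+\eta})+(x_2+\tfrac12)\eta-(m_2+1)\log(1+e^\eta).$$

Assume that in each study all four cell counts are at least $\varepsilon n$ and that $|\hat\theta_k|\le\rho-1$. Take $\mathcal B=[-\rho,\rho]$. Item 1 of the condition holds because $\hat\theta_{or}$ lies between the two estimates.

Let $\eta$ have density proportional to $e^h$. Put $\alpha=m_1\pi_1(1-\pi_1)$ and $\beta=(m_2+1)\pi_2(1-\pi_2)$. Then $-\ell''=\mathbb E\alpha-\operatorname{Var}(m_1\pi_1)$, so the Brascamp–Lieb inequality yields

$$\mathbb E\frac{\alpha\beta}{\alpha+\beta}\le-\ell''\le\frac n4 .$$

Choose $M=M(\varepsilon,\rho)$ so that, for $\theta\in\mathcal B$, both $\pi_j$ exceed $1-\varepsilon$ when $\eta\ge M$ and are below $\varepsilon$ when $\eta\le-M$. Then $\partial_\eta h\le-1/2$ in the first range and $\partial_\eta h\ge1/2$ in the second. Hence $\Pr(|\eta|\le M+1)\ge1-e^{-1/2}$. On this event $\alpha/n$ and $\beta/n$ are bounded below, which gives item 2.

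The advocate uses independent Jeffreys priors for $\pi_1$ and $\pi_2$. This corresponds to $\omega(\theta)=\mathbb E\sqrt{\pi_1(1-\pi_1)}$, computed in the original study. This function is at most $1/2$, and the same event bounds it below on $\mathcal B$. Thus $(\mathrm C_\kappa)$ holds with $\kappa=\kappa(\varepsilon,\rho)$.

### 4.4 Likelihoods that are not log-concave

**Theorem 4.** *Let $c$ be fixed, $\omega=1$ and $n_o\to\infty$. Suppose that the $\ell_k$ are continuous and that $\ell_k/n_k\to\lambda_k$ uniformly on compact sets. Suppose also that $\ell_k(\theta)\le-\varepsilon n_k\log|\theta|$ for $|\theta|\ge\rho$, with fixed $\varepsilon>0$ and $\rho>1$. Let $R_\infty$ and $\Lambda_\infty$ be given by (4), with $(\ell_o,\ell_r,n_o)$ replaced by $(\lambda_o,c\lambda_r,1)$. Then*

$$n_o^{-1}\log(1/\mathrm{BF_S})\to\Lambda_\infty .$$

*If $\lambda_o$ has a non-zero gradient at $0$, then $\Lambda_\infty>0$ if and only if $R_\infty>0$. Without that assumption, $\mathrm{BF_S}$ can stay bounded away from zero while $\mathrm{minBF}_o$ and $\mathrm{BF_R}$ both tend to zero exponentially.*

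The proof is in Appendix D. The last statement shows that (3) does not extend to all smooth models.

## 5 Application

Table 1 evaluates (2) for three study pairs from the Social Sciences Replication Project (Camerer et al., 2018). The inputs are the rounded values tabulated by Pawel and Held, with $z_o$ recovered from $\mathrm{minBF}_o$.

| Original study | $z_o$ | $c$ | $d$ | $\zeta$ | Bounds (2) | Reported $\mathrm{BF_S}$ |
|---|---|---|---|---|---|---|
| Gneezy et al. | 3.00 | 2.31 | 0.81 | 4.24 | 1/8.3 to 1/4.5 | 1/6.9 |
| Kovacs et al. | 2.22 | 4.38 | 1.38 | 3.36 | 1/5.4 to 1/2.9 | 1/3.2 |
| Balafoutas and Sutter | 2.36 | 3.48 | 0.52 | 1.41 | 1/2.0 to 1/1.1 | 1/1.6 |

*Table 1: Closed-form bounds and numerically computed sceptical Bayes factors.*

Eight pairs in the project have no successful level. Seven of them satisfy $cd^2+2d\le1$, which by Theorem 1 already rules out success.

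## 6 Discussion

For normal and log-concave likelihoods, (3) states exactly what overwhelming replication success requires. The original evidence must diverge. The replication evidence $\log(1/\mathrm{BF_R})$ must also diverge after being multiplied by $n_o/(n_o+n_r)$, the original study's share of the data. The failure of consistency when only the replication grows and the equal-variance theorem of Pawel and Held are both special cases.

Our constants are optimal in the normal model, but we have not optimised the constant in Theorem 3. All results concern normal sceptical priors, and we do not treat heavy-tailed sceptical priors or truncated advocacy priors.

## Appendix A: Bounds in the normal model

Throughout the appendices, put

$$s=\frac1c,\qquad w(g)=\frac{s+g}{s+1},\qquad a(g)=-\log\mathrm{BF}_{0:S}(g).$$

In this appendix let $x=z_o$ and $y=\hat\theta_r/\sigma_o$, so that $Q=(y-x)^2/(1+s)$. With

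$$A(g)=\frac{x^2g}{2(1+g)},\qquad F(g)=\frac12\Big(\frac{y^2}{s+g}-Q\Big),$$

we have

$$a(g)=A(g)-\tfrac12\log(1+g),\qquad -\log\mathrm{BF}_{S:A}(g)=F(g)+\tfrac12\log w(g).$$

Here $F=R-B$ in the notation of (4). If $x\neq0$ and $D=2F(0)>0$, the increasing function $A$ crosses the decreasing function $F$ at a unique $g_*>0$. Twice their common value solves (1), the two factors being $1/g_*$ and $cg_*$. Hence in all cases

$$\Lambda=\sup_{g>0}\,[\min\{A(g),F(g)\}]_+=\zeta/2 .$$

**Lemma 1.** *If $g\ge1$ and $v=\log(1+g)$, then $(1+g)\,v\,(g-v)\ge(1+v)\,g\log g$.*

*Proof.* Since $\log(1+1/g)\ge2/(2g+1)$, we have $g\log g\le gv-2g/(2g+1)$. The difference of the two sides is therefore at least

$$P(v)=g^2v-(2g+1)v^2+\frac{2g}{2g+1}(1+v).$$

The polynomial $P$ is concave and $P(0)>0$. The tangent to $\log(1+g)$ at $g=2$, together with $\log3<1.1$, gives $v\le\bar v=(g+1.3)/3$. It thus suffices to show $P(\bar v)>0$. With $h=g-2\ge-1$, expansion gives the exact identity

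$$9(2g+1)P(\bar v)=1.35+4.2h+18.14h^2+12.4h^3+2h^4 .$$

This is at least $1.35+4.2h+5h^2$, which has negative discriminant. ∎

**Lower bound in (2).** Suppose there is success at level $\gamma=e^{-L}$, and write $g=g_\gamma$. Then

$$L=a(g)\le F(g)+\tfrac12\log w(g),\qquad 1+g\le x^2 . \tag{7}$$

Choose $g'\in(0,g)$ with $A(g')=L$. We show that $F(g')\ge L$, which gives $L\le\Lambda$.

If $g\le1$, then $w(g)\le1$ and $F(g')\ge F(g)\ge L$.

Let $g>1$ and $v=\log(1+g)$. The equation $A(g)-A(g')=v/2$ reads

$$\frac{g-g'}{(1+g)(1+g')}=\frac{v}{x^2}.$$

It implies $2L(g-g')=g'(1+g)v$. Since $x^2\ge1+g$, it also implies $g'\ge(g-v)/(1+v)$. By Lemma 1,

$$2L(g-g')\ge g\log g\ge(s+g)\log w(g).$$

The last step is convexity of $t\log t$, because $w(g)$ is the average of $1$ and $g$ with weights $s/(1+s)$ and $1/(1+s)$. Using (7) and $Q\ge0$, we obtain

$$y^2\ge(s+g)\{2L+Q-\log w(g)\}\ge(s+g')(2L+Q).$$

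This says that $F(g')\ge L$.

**Upper bound in (2).** Put $K=\frac12\log(2+\sqrt2)=0.6139\ldots$. We may assume $\Lambda>K$, and we prove success at level $\gamma=e^{K-\Lambda}$.

Maximising over $y$ shows that $2F(g)\le x^2/(g-1)$ for $g>1$. Comparison with $A$ gives $g_*\le1+\sqrt2$ and $\Lambda\le x^2/(2\sqrt2)$. In particular $x^2>1$. It follows that $a(g_*)\ge\Lambda-K$, and also that

$$\Lambda-a(x^2-1)\le\frac12\Big(1+\log x^2-\frac{x^2}{2+\sqrt2}\Big)\le K .$$

Hence $g=g_\gamma$ exists and is at most $\min\{g_*,x^2-1\}$.

Write $w=w(g)$, $w_*=w(g_*)$ and $\eta=\Lambda-A(g)=K-\frac12\log(1+g)\ge0$. Direct subtraction gives $F(g)-\Lambda=q\eta$, where

$$q=\frac{d^2(1+g)(1+g_*)}{(1+s)^2\,w\,w_*}.$$

Success is therefore equivalent to

$$K+q\eta+\tfrac12\log w\ge0. \tag{8}$$

This is immediate if $w\ge e^{-2K}=1-1/\sqrt2$.

Otherwise $g\le w<0.3$, so $\eta>0.48$. Also $1/(1+s)\ge1-w>1/\sqrt2$. From $F(g_*)>0$ we get $|1-d|\le|d|/\sqrt{w_*}$. Since $1\le|d|+|1-d|$ and $w_*\le1+g_*$,

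$$\frac{d^2}{w_*}\ge\frac1{(1+\sqrt{w_*})^2}\ge\frac1{4(1+g_*)} .$$

Thus $q\ge1/(8w)$ and $q\eta\ge0.06/w$. The minimum of $0.06/w+\frac12\log w$ over $w>0$ is $\frac12(1+\log0.12)>-0.57$. This proves (8).

**Optimality.** The lower bound is attained when $\zeta=0$. For the upper bound, take $x^2=2+\sqrt2$ and $d=(s+1+\sqrt2)/\sqrt2$. Then $g_*=1+\sqrt2=x^2-1$, and so

$$\mathrm{BF_S}\ge\mathrm{minBF}_o=\sqrt{1+g_*}\,e^{-\Lambda}=\sqrt{2+\sqrt2}\;e^{-\zeta/2}. \qquad ∎$$

## Appendix B: Bounds for log-concave likelihoods

Rescale $\theta$ so that $n_o=1$ and $n_r=c$. Write $x,y$ for the two maximum likelihood estimates, and put $X=|x|^2$, $Y=|y|^2$. All constants, including those in $\lesssim$, $\asymp$ and $O(1)$, depend only on $\kappa$ and $p$.

If $x=0$, then $a\le0$, $\mathrm{BF_S}=1$ and $\Lambda=T=0$. Assume from now on that $x\ne0$.

**Step 1: the penalised maxima.** Let $\theta_g$ attain $B(g)$. Comparison with $y$ shows that $|\theta_g|\le|y|$, so $\theta_g\in\mathcal B$. Stationarity gives $\theta_g/g=M(y-\theta_g)$, where $M$ is the average of $-\nabla^2\ell_r$ over the segment from $\theta_g$ to $y$. Thus $\theta_g/g=(M^{-1}+gI)^{-1}y$. The envelope theorem gives $B'(g)=|\theta_g/g|^2/2$. The same argument applies to $A$, so

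$$A'(g)\asymp\frac X{(1+g)^2},\qquad B'(g)\asymp\frac Y{(s+g)^2}. \tag{9}$$

Both functions vanish at $0+$, and they tend to $\ell_o(x)$ and $\ell_r(y)$ at infinity. Integration yields

$$A(g)\asymp\frac{Xg}{1+g},\qquad B(g)\asymp\frac{cgY}{s+g},\qquad \ell_r(y)-B(g)\asymp\frac Y{s+g}. \tag{10}$$

We also need three bounds on $R$. With $g_0=1/(2\kappa)$,

$$\ell_r(y)-R\ge\frac{|x-y|^2}{2\kappa(1+s)}, \tag{11}$$

$$R-B(g)\le\frac{X}{2(g-\kappa)}\quad\text{for } g>\kappa, \tag{12}$$

$$R\ge B(g_0)-\kappa X. \tag{13}$$

For the first two, let $\theta=\hat\theta_{or}$. The left side of (11) is at least $(|\theta-x|^2+c|\theta-y|^2)/(2\kappa)$. The left side of (12) is at most $|\theta|^2/(2g)-|\theta-x|^2/(2\kappa)$. Optimising these quadratics gives the claims. For (13), evaluate $\ell_o+\ell_r$ at $\theta_{g_0}$ and use $\ell_o(\theta)-\ell_o(x)\ge-\kappa|\theta|^2-\kappa X$ on $\mathcal B$.

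**Step 2: the success condition.** Let $\Psi$ be concave, with the eigenvalues of $-\nabla^2\Psi$ in $[N/\kappa,\kappa N]$ within distance $N^{-1/2}$ of its maximiser. On that ball $\Psi\ge\max\Psi-\kappa/2$. At distance $tN^{-1/2}$ with $t\ge1$, concavity gives $\Psi\le\max\Psi-t/(2\kappa)$. Hence the Laplace approximation has a bounded error:

$$\log\int e^\Psi=\max\Psi-\frac p2\log N+O(1).$$

This remains true with a weight that is at most $\kappa$ everywhere and at least $1/\kappa$ on the ball.

Let $b(g)$ be the logarithm of the integral of $e^{\ell_r}$ against the sceptical prior. Condition $(\mathrm C_\kappa)$ allows us to apply the approximation to each marginal likelihood, which gives

$$\begin{aligned}
a(g)&=A(g)-\tfrac p2\log(1+g)+O(1),\\
b(g)&=B(g)-\tfrac p2\log(1+cg)+O(1),\\
-\log\mathrm{BF_R}&=R-\tfrac p2\log(1+c)+O(1).
\end{aligned}\tag{14}$$

Put $H=A+B-R$, a strictly increasing function. Success at $g=g_\gamma$ means that the following quantity is non-positive:

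$$a(g)+b(g)+\log\mathrm{BF_R}=H(g)-\tfrac p2\log\{(1+g)w(g)\}+O(1). \tag{15}$$

**Step 3: the crossing point.** By (10) and (12), there is a constant $G\ge2\kappa$ such that

$$H(g)\gtrsim X\qquad\text{for } g\ge G. \tag{16}$$

Let $g_*$ be the zero of $H$ if $R>0$, and let $g_*=0$ otherwise. Then $g_*\le G$, $H(g_*)\ge0$ and $\Lambda=A(g_*)\asymp Xg_*$.

Let $0<g\le g_*$. Then $B(g)\le R$, so (10) and (11) give $|x-y|^2\lesssim Y/w(g)$. As $w(g)\le G$, it follows that

$$X\lesssim Y/w(g). \tag{17}$$

By (9) and (17), $H'(g)\gtrsim X+X/\{(1+s)^2w(g)\}$. If $w(g)\le1/2$, then $s\le1$. In either case,

$$H'(g)\gtrsim X/w(g)\qquad\text{for } 0<g\le g_*. \tag{18}$$

**Step 4: the lower bound in (5).** Suppose there is success at level $\gamma=e^{-L}$, and write $g=g_\gamma$. We show that $L\le\Lambda+O(1)$.

If $g\le G$, then (15) gives $H(g)\le O(1)$. Since $B$ is non-decreasing and $H(g_*)\geq0$, we have $A(g)\le\Lambda+H(g)_+$. The claim follows from (14).

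Now let $g>G$. If $g>X$, then $a(g)\ge a(X)$, because $g$ is the first point at which $a$ reaches $L$. Moreover $A(X)\ge\ell_o(x)-1/2\ge A(g)-1/2$. By (14), $1+g\lesssim1+X$, and this is trivially true if $g\le X$. Since $w(g)\le1+g$, (15) and (16) give

$$X\lesssim H(g)\le p\log(1+X)+O(1).$$

Hence $X\lesssim1$, and $L\le\ell_o(x)\lesssim1$.

**Step 5: the upper bound in (5).** Let $\eta=K/X$, where the constant $K\geq 1$ is to be chosen. For $\eta\le g\le g_*-\eta$ we have $w(g+\eta)\le2w(g)$. By (18),

$$-H(g)\ge\int_g^{g+\eta}H'(t)\,dt\gtrsim\frac K{w(g)} .$$

Now $1/w(g)\ge1/G$ and $1/w(g)\ge\log\{1/w(g)\}$. We can therefore fix $K$ so that (15) is negative throughout $[\eta,g_*-\eta]$.

By (9), $A'\lesssim X$. Hence $g_*>2\eta$ once $\Lambda$ exceeds a sufficiently large constant, and (14) then gives

$$\sup_{g\le\eta}a(g)\le O(1),\qquad L:=a(g_*-\eta)\ge\Lambda-O(1).$$

After enlarging that constant, $L$ is positive and $a$ first reaches $L$ in $(\eta,g_*-\eta]$. There is then success at level $e^{-L}$. For bounded $\Lambda$, the claim follows from $\mathrm{BF_S}\le1$.

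**Step 6: proof of (6).** If $R\le0$, then $\Lambda=T=0$. Let $R>0$, so that $R=\Lambda+B(g_*)$.

Clearly $\Lambda\le\ell_o(x)$. By (10) and (17),

$$B(g_*)\gtrsim \frac{cg_*X}{1+s}\asymp\frac{c^2}{1+c}\,\Lambda .$$

Thus $R\gtrsim(1+c)\Lambda$, and so $\Lambda\lesssim T$.

Conversely, if $g_*\ge g_0/2$, then $\Lambda\gtrsim X\asymp\ell_o(x)\geq T$. Otherwise (9) and (13) give

$$\frac{Y}{(1+s)(s+g_*)}\lesssim B(g_0)-B(g_*)\le\Lambda+\kappa X\lesssim X .$$

By (10), $B(g_*)\lesssim c(1+s)g_*X\asymp(1+c)\Lambda$. Hence $R\lesssim(1+c)\Lambda$, and again $\Lambda\gtrsim T$.

**Step 7: proof of (3).** By (5) and (6), $\mathrm{BF_S}\to0$ if and only if $X\to\infty$ and $R/(1+c)\to\infty$. We have $a(1)\le-\log\mathrm{minBF}_o\le\ell_o(x)$, so by (10) and (14) the first condition is equivalent to $\mathrm{minBF}_o\to0$. By (14), $R/(1+c)$ differs from $-\log\mathrm{BF_R}/(1+c)$ by $O(1)$. ∎

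## Appendix C: Consistency in the normal model

By (2) and (6), $\log(1/\mathrm{BF_S})=\zeta/2+O(1)$ and

$$\zeta\asymp\min\{z_o^2,\ D_+/(1+c)\}, \tag{19}$$

with absolute constants. Together with Step 7 above, this proves (a).

For (b), change units so that $\theta_o=1$. Put $u=\sqrt{1+c}$, $\Delta=\max\{\delta-d^+,d^--\delta\}$, and

$$U=\sqrt{\frac{u+1}{2u}}\ \frac{\hat\theta_r-d^+\hat\theta_o}{\sigma_r},\qquad V=\sqrt{\frac{u-1}{2u}}\ \frac{\hat\theta_r-d^-\hat\theta_o}{\sigma_r}.$$

These normal variables have unit variance, and they are independent because $d^+d^-=-1/c$. Also $D/(1+c)=2\sqrt c\,u^{-3}\,UV$.

Let $m_U,m_V$ be their means. If either mean is bounded along a subsequence, then $\Pr(UV<0)$ is bounded away from zero along it. If both diverge in absolute value, then $UV/(m_Um_V)\to1$ in probability. By (19), consistency is therefore equivalent to

$$\sigma_o\to0,\qquad |m_U|,|m_V|\to\infty,\qquad W:=\frac{c^2(\delta-d^+)(\delta-d^-)}{(1+c)^2\sigma_o^2}\to\infty . \tag{20}$$

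Under (20), $\delta$ is eventually outside $[d^-,d^+]$. Then $\Delta/\sigma_r\ge\min\{|m_U|,|m_V|\}\to\infty$, which proves necessity.

Conversely, suppose $\sigma_o\to0$ and $\Delta/\sigma_r\to\infty$. Then eventually $0<\Delta\le|\delta|$, and $|m_U|\ge\Delta/(\sqrt2\sigma_r)$. If $\delta>0$, then $m_V\ge1/(\sqrt2\sigma_o)$. If $\delta<0$, then $u-1>1/|\delta|$, so $|m_V|$ is at least a fixed positive multiple of $\Delta/\sigma_r$. Thus both means diverge.

To bound $W$, fix $c_1\ge1$ such that $|d^\pm|\le|\delta|/2$ for $c\ge c_1$. In that range $W\ge\delta^2/(16\sigma_o^2)$. For $c<c_1$, one of the distances $|\delta-d^\pm|$ equals $\Delta$ and the other is at least $d^+-d^-\ge1/c$. So

$$W\ge\frac{\Delta}{(1+c_1)^2\sigma_r^2}\ge\frac{(\Delta/\sigma_r)^2}{(1+c_1)^2|\delta|}.$$

Hence $W\to\infty$, which proves (b).

For (c), off the boundary $D$ tends in probability to $+\infty$ or $-\infty$, with the sign of $c\delta^2+2\delta-1$. On the boundary, one of $U,V$ is standard normal and the mean of the other diverges. Then $|D|\to\infty$ in probability and $\Pr(D>0)=1/2$. The claim follows from (19) and the fact that $\mathrm{BF_S}=1$ when $D\le0$. ∎

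## Appendix D: The rate without log-concavity

Write $n=n_o$, and let $A,B,R,\Lambda$ denote the limiting quantities. The functions $A$ and $B$ are continuous and non-decreasing, with $A(0)=B(0)=0$ and $A(\infty)=\max\lambda_o$.

The tail assumption makes the region $|\theta|\geq\rho$ irrelevant on the exponential scale. Laplace's method on the remaining ball gives

$$n^{-1}\log\int e^{\ell_o}\to A(\infty),\qquad -n^{-1}\log\mathrm{BF_R}\to R .$$

It also gives $a(g_n)/n\to A(g)$ and $b(g_n)/n\to B(g)$ whenever $g_n\to g\in(0,\infty)$. These limits hold for $g=0$ too, since the prior mass outside any neighbourhood of $0$ is then superexponentially small. The convergence of $a/n$ and $b/n$ is therefore uniform on bounded intervals.

**The limit.** Let $0<t<\min\{A(g),R-B(g)\}$. For large $n$, the level $\gamma=e^{-nt}$ has $g_\gamma\le g$ and $b(g_\gamma)\le n\{B(g)+o(1)\}$, so it is successful. Hence $\liminf n^{-1}\log(1/\mathrm{BF_S})\ge\Lambda$.

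Conversely, fix $G\ge1$ and put $e_G=A(\infty)-A(G)$. Suppose there is success at level $\gamma=e^{-L}$, with $g=g_\gamma$. If $g\le G$, then

$$L/n\le\min\{A(g),R-B(g)\}+o(1). \tag{21}$$

If $g>G$, then

$$a(G)\le a(g)\le-\tfrac p2\log(2\pi g/n)+\log\int e^{\ell_o},$$

so $\frac p2\log g\le n\{e_G+o(1)\}$. The sceptical density at $g$ is at least $(G/g)^{p/2}$ times the one at $G$. Hence $b(g)\ge n\{B(G)-e_G-o(1)\}$, and

$$L/n\le\min\{A(G),R-B(G)\}+e_G+o(1). \tag{22}$$

Letting $n\to\infty$ and then $G\to\infty$ proves the limit.

If $\nabla\lambda_o(0)\ne0$, then $A(g)>0$ for all $g>0$. Since $B\ge0$ and $B(0+)=0$, we then have $\Lambda>0$ if and only if $R>0$.

**The counterexample.** Take $p=1$, $c=8$ and $\ell_k=n_k(m_k\theta^3-\theta^6/2)$, with $m_o=1$ and $m_r=d>0$. This is the log-likelihood of a normal observation $m_k$ with mean $\theta^3$ and variance $1/n_k$. Here $R=(1+8d)^2/18-1/2$.

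Put $\xi=\max_\theta(2\theta-\theta^4)$ and $g_1=0.9/\xi$. By scaling, $\sup_{\theta\neq0}2\lambda_k(\theta)/\theta^2=\xi m_k^{4/3}$. So $B(g_1)>0$ if and only if $7.2\,d^{4/3}>1$. This holds at $d=1/4$, where $R=0$. By continuity we can fix $d$ slightly above $1/4$ such that $B(g_1)>R>0$.

Then $\mathrm{minBF}_o$ and $\mathrm{BF_R}$ tend to zero exponentially. However, (21) and (22), with $G$ large, rule out success with $g_\gamma\ge g_1$ for large $n$. For $g<g_1$, the inequality $\ell_o\le n\xi\theta^2/2$ gives

$$e^{a(g)}\le(1-\xi g)^{-1/2}\le\sqrt{10}.$$

Thus $\mathrm{BF_S}\ge1/\sqrt{10}$ for all large $n$. ∎
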